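\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cu}{\mathcal{P}}
\newcommand{\Up}{\mathcal{U}}

\title{Extremal Union-Closed Families Need Large Ground Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi(m)$ be the least possible maximum degree of a union-closed (UC) family with $m$ sets. Frankl's conjecture says that $\varphi(m)\geq m/2$ for all $m\geq 2$. Pulaj, Raymond and Theis conjectured that $\varphi(m)$ is always attained on $\lceil\log_2 m\rceil$ elements, which by a theorem of Karpas would imply Frankl's conjecture. We disprove their conjecture in a strong form: there is $c>0$ such that, for infinitely many $m$, every family attaining $\varphi(m)$ uses at least $(1+c)\log_2 m$ elements. The main step shows that Frankl's conjecture implies its own stability version. If it holds, then a large UC family with $m$ sets and maximum degree at most $m/2+e$, where $e\leq m^{1/10}$, differs in at most $6e$ sets from a power set with duplicated elements. Hence Frankl's conjecture is equivalent to the statement that $\varphi(m)\geq m/2+m^{1/10}$ for almost all $m$.
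\end{abstract}

\section{Introduction}

Frankl's conjecture gives the expected first term in the solution of a natural optimization problem. A family $\F$ is union-closed (UC) if $X\cup Y\in\F$ for all $X,Y\in\F$. All families below are nonempty, finite, and consist of finite sets, and $\log$ is to base 2. We write $U(\F)$ for the union of the members of $\F$ and $\F_i$ for the set of members containing $i$. The \emph{degree} of $i$ is $|\F_i|$, and its \emph{frequency} is $\rho_i(\F):=|\F_i|/|\F|$. Renaud~\cite{Renaud} defined $\varphi(m)$ to be the least maximum degree of a UC family with $m$ sets. We call the families attaining it \emph{extremal}. Frankl's conjecture is the inequality $\varphi(m)\geq m/2$ for $m\geq2$.

Gilmer~\cite{Gilmer} proved the first linear lower bound on $\varphi(m)$, and a series of refinements has led to the constant $0.38288$ of Jiang~\cite{Jiang}. The constant $1/2$ is known under two main kinds of hypotheses (see~\cite{BS} for a survey). The first is the presence of a suitable local configuration, as in the work of Poonen~\cite{Poonen} and in Pulaj's proof of the 3-sets conjecture~\cite{Pulaj}. The second is density. Balla, Bollob\'as and Eccles~\cite{BBE} settled the UC families $\F\subseteq2^{[n]}$ with $|\F|\geq\frac23 2^n$, and Karpas~\cite{Karpas} those with $|\F|\geq2^{n-1}$.

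Pulaj, Raymond and Theis~\cite{PRT} proposed a reduction of the whole problem to the dense case. They solved integer programs for the extremal families on small ground sets and found that additional elements never improved the optimum. Their $f$- and $g$-conjectures, which are equivalent, assert that this is always so. There would then be an extremal family on $\lceil\log m\rceil$ elements for every $m$, and the theorem of Karpas would complete the proof of Frankl's conjecture.

In this work we show that the $f$- and $g$-conjectures are false, and that allowing $o(\log m)$ additional elements does not repair them. For all large $r$, every extremal family with $m=2^{7r}+16r$ sets has at least $(1+c)\log m$ elements, where $c>0$ is absolute (Theorem~\ref{main}). This result is unconditional. We do not settle Frankl's conjecture itself, and the proof treats both of its possible outcomes.

The harder case is the one in which Frankl's conjecture holds. Poonen~\cite{Poonen} conjectured that power sets, possibly with duplicated elements, are the only families with maximum frequency exactly $1/2$. We show that the bare inequality $\varphi(m)\geq m/2$ forces every large family that comes within $m^{1/10}$ of equality to be close to such a power set, whatever its ground set (Theorem~\ref{stability}). The closest earlier stability result known to us is that of Eccles~\cite{Eccles}, which concerns the average set size. In Section~\ref{amplification} we develop the tool behind this implication, and in Section~\ref{extremal} we apply it to extremal families.

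\section{An Amplification Approach to Frankl's Conjecture}\label{amplification}

In this section we turn families that nearly violate Frankl's conjecture, and have some further defect, into actual counterexamples. The use of auxiliary elements to combine several families goes back to Poonen~\cite{Poonen}, and the comparison of one sample with a union of independent samples to Gilmer~\cite{Gilmer}. Here the samples are entire families, and the auxiliary elements will have small frequency.

Let $\A\uplus\B:=\{X\cup Y \mid X\in\A,\ Y\in\B\}$. If $\A$ and $\B$ are UC then so is $\A\uplus\B$, and $\A\uplus\A=\A$. The \emph{product} of several families is formed by applying $\uplus$ to copies of them on disjoint ground sets. It multiplies cardinalities and preserves frequencies. Deleting an inclusion-minimal member from a UC family leaves it UC. We also use Hoeffding's inequality~\cite{Hoeffding}: a binomial variable with $N$ trials exceeds its mean by at least $tN$ with probability at most $\exp(-2t^2N)$.

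\begin{definition}
A \emph{mixture} is a random UC family $\mathbf A$ that takes finitely many values. The frequency of $i$ in the mixture is $\mathbb E\rho_i(\mathbf A)$. Given independent copies $\mathbf A_1,\mathbf A_2,\ldots$ of $\mathbf A$, we put
\[
\lambda_j:=\mathbb E\log|\mathbf A_1\uplus\cdots\uplus\mathbf A_j|,
\]
and we call $\lambda_1-\sup_{j\geq2}\lambda_j$ the \emph{gap} of the mixture.
\end{definition}

\begin{lmm}\label{glue}
Suppose that a mixture has positive gap and all its frequencies are at most $\rho$. Then for every $\varepsilon>0$ there is a UC family $\F\neq\{\emptyset\}$ with all frequencies at most $\rho+\varepsilon$.
\end{lmm}
\begin{proof}
Let the mixture take the values $\A^1,\ldots,\A^s\subseteq2^{[n]}$ with positive probabilities $t_1,\ldots,t_s$. For large $M$ choose integers $M_a$ with sum $M$ such that $M_a/M\to t_a$. Let $\Psi$ be the set of maps $\psi:[M]\to[s]$ that take each value $a$ exactly $M_a$ times. For $1\leq j\leq M$ define
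\[
\lambda_j^M:=\frac1{|\Psi|}\sum_{\psi\in\Psi}\log|\A^{\psi(1)}\uplus\cdots\uplus\A^{\psi(j)}|.
\]
The summand depends only on the set $\psi([j])$. Thus $\lambda^M_j$ and $\lambda_j$ are expectations of the same function of the set of sampled values. For fixed $j$ we have $\lambda_j^M\to\lambda_j$. This convergence is uniform in $j$, because for large $M$ the probability that some value is missed is at most $\sum_a(1-t_a/2)^j$ in both models. Hence we may fix $M>2/\varepsilon$ such that $\lambda_1^M>\lambda_j^M$ for all $2\leq j\leq M$, and such that
\begin{equation}\label{average}
\sum_a\frac{M_a}M\rho_i(\A^a)\leq\rho+\frac\varepsilon2\qquad\text{for all }i\in[n].
\end{equation}

Take $N$ copies of $[n]$ for each $\psi\in\Psi$, disjoint from each other and from $[M]$. For $g\in[M]$, let $\G^g$ be the product that has the factor $\A^{\psi(g)}$ on each copy belonging to $\psi$. For nonempty $I\subseteq[M]$, let $\G^I:=\biguplus_{g\in I}\G^g$. By symmetry, $\log|\G^I|=N|\Psi|\lambda^M_{|I|}$. The family
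\[
\F:=\{I\cup X\mid \emptyset\neq I\subseteq[M],\ X\in\G^I\}
\]
is UC, since $\G^I\uplus\G^J=\G^{I\cup J}$. As $N\to\infty$, the proportion of its members with $|I|=1$ tends to 1. These members are divided equally among the $M$ singletons. Among them, each element of $[M]$ has frequency $1/M$, and each copy of $i\in[n]$ has the frequency on the left of~\eqref{average}. Any sufficiently large $N$ therefore works.
\end{proof}

\begin{prop}\label{gap}
Assume Frankl's conjecture, and let $0<\delta\leq1/8$. A mixture with all frequencies at most $1/2+\delta$ has gap at most $4\delta\lambda_1$.
\end{prop}
\begin{proof}
Let $\Lambda:=\sup_{j\geq2}\lambda_j$ and $\gamma:=\lambda_1-\Lambda$. We may suppose $\gamma>0$. Form a new mixture by replacing the sample with $\{\emptyset\}$ with probability $\eta:=2\delta$. Its frequencies are at most $(1-2\delta)(1/2+\delta)<1/2$, so by Lemma~\ref{glue} its gap is not positive.

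Among $j\geq2$ samples, exactly one escapes replacement with probability at most $j\eta^{j-1}\leq1/2$. The new mixture therefore has $\lambda'_1=(1-\eta)\lambda_1$, and $\lambda_j'\leq\Lambda+\gamma/2$ for $j\geq2$. Hence $(1-\eta)\lambda_1\leq\Lambda+\gamma/2$, that is, $\gamma\leq2\eta\lambda_1$.
\end{proof}

For an element $i$, both $\F_i$ and $\F\setminus\F_i$ are closed under unions. When they are nonempty, we denote the uniform distributions on them by $\mu_1^i$ and $\mu_0^i$, respectively. All constants implied by $O(\cdot)$ are absolute.

\begin{lmm}\label{dichotomy}
Assume Frankl's conjecture. Let $h\geq1$ and $0<\delta h\leq1/50$, and let $\F$ be a UC family with $|\F|\leq2^h$ and all frequencies at most $1/2+\delta$.
\begin{enumerate}
\item Every element $i$ satisfies $\rho_i(\F)\leq8\delta h$ or $|\rho_i(\F)-1/2|\leq8\delta h$.
\item In the second case, there is a coupling of $X\sim\mu_0^i$ and $Y\sim\mu_1^i$ such that $\Pr(X\not\subseteq Y)=O(\sqrt{\delta h})$.
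\end{enumerate}
\end{lmm}
\begin{proof}
Write $p:=\rho_i(\F)$. For the first part we may suppose $0<p<1/2$. Consider the mixture equal to $\F_i$ with probability $p$ and to $\F\setminus\F_i$ otherwise. It has the same frequencies as $\F$. If any sample equals $\F_i$, then $\mathbf A_1\uplus\cdots\uplus\mathbf A_j\subseteq\F_i$. With $L:=\log\frac{1-p}p$ this gives
\[
\lambda_1=\log|\F_i|+(1-p)L,\qquad \lambda_j\leq\log|\F_i|+(1-p)^2L\quad(j\geq2).
\]
By Proposition~\ref{gap} and the inequality $\log x\geq1-1/x$ for $x\geq1$,
\[
4\delta h\geq p(1-p)L\geq p(1-2p).
\]
The cases $p\leq1/4$ and $p\geq1/4$ yield the two alternatives.

For the second part, note that $1/3\leq p\leq2/3$ and $|\log\frac{1-p}p|=O(\delta h)$. Let $\Up\subseteq\F$ be closed under taking supersets in $\F$, and suppose that $\Delta:=\mu_0^i(\Up)-\mu_1^i(\Up)>0$. Let $\B$ be the product of $N$ copies of $\F_i$. In the product of $N$ copies of $\F\setminus\F_i$, let $\A$ consist of the members with at least $N(\mu_0^i(\Up)-\Delta/2)$ components in $\Up$. Then $\A$ is UC, and it contains a $1-o(1)$ proportion of that product as $N\to\infty$.

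Every member of $\A\uplus\B$ lies in $\B$ and has at least $N(\mu_1^i(\Up)+\Delta/2)$ components in $\Up$. By Hoeffding's inequality,
\[
\log|\A\uplus\B|\leq\log|\B|-N\Delta^2/2.
\]
Consider the mixture equal to $\B$ with probability $p$ and to $\A$ otherwise. For large $N$ its frequencies are at most $1/2+2\delta$, and $\log|\A|$ and $\log|\B|$ differ by $O(N\delta h)$. Two or more samples include both values with probability at least $4/9$, so the gap is at least $\frac29N\Delta^2-O(N\delta h)$. Since $\lambda_1\leq Nh$, Proposition~\ref{gap} gives $\Delta=O(\sqrt{\delta h})$.

We conclude with the finite form of Strassen's coupling theorem~\cite{Strassen}. Give each $X\in\F\setminus\F_i$ supply $\mu_0^i(X)$ and each $Y\in\F_i$ demand $\mu_1^i(Y)$, and allow flow from $X$ to $Y$ when $X\subseteq Y$. By the max-flow min-cut theorem, there is a flow of value at least $1-\max_{\Up}(\mu_0^i(\Up)-\mu_1^i(\Up))$. Coupling the remaining mass arbitrarily completes the proof.
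\end{proof}

\section{Extremal Union-Closed Families}\label{extremal}

We first recall the conjectures of~\cite{PRT}. Let $g(n,m)$ be the least maximum degree of a UC family $\F\subseteq2^{[n]}$ with $m$ sets. Let $f(n,a)$ be the largest cardinality of a UC family $\F\subseteq2^{[n]}$ with maximum degree at most $a$. Note that $g(n,m)=\varphi(m)$ once $n$ is large enough.

\begin{conj}[Pulaj, Raymond and Theis 2016]\label{prt}
We have $g(n,m)=g(n+1,m)$ whenever $n\geq\lceil\log m\rceil$. Equivalently, $f(n,a)=f(n+1,a)$ whenever $n\geq\lceil\log a\rceil+1$.
\end{conj}

The case in which Frankl's conjecture fails is quickly dealt with.

\begin{prop}\label{false}
If Frankl's conjecture is false, then there are $\eta,c>0$ such that, for all large $m$, we have $\varphi(m)\leq(1/2-\eta)m$ and every extremal family with $m$ sets has at least $(1+c)\log m$ elements.
\end{prop}
\begin{proof}
Take a counterexample with maximum frequency $1/2-2\eta$. Let $\G$ be a product of copies of it, with $q:=|\G|$ so large that $(1/2-2\eta)(\frac q{q-1})^2\leq1/2-\eta$. Let $\G'$ be $\G$ with a minimal member deleted. The products of $s$ factors, each equal to $\G$ or $\G'$, have cardinalities running from $(q-1)^s$ to $q^s$ with consecutive ratio $\frac q{q-1}$. These ranges overlap for large $s$. So for every large $m$, one such product has between $m$ and $\frac q{q-1}m$ members. Deleting minimal members until $m$ remain shows that $\varphi(m)\leq(1/2-\eta)m$.

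If $\F$ is extremal, subadditivity of entropy now gives $\log m\leq|U(\F)|\,H(1/2-\eta)$, where $H$ is the binary entropy function. Since $H(1/2-\eta)<1$, the result follows.
\end{proof}

For the other case we need the structure of families near equality.

\begin{definition}
A \emph{cube} is the family $\Cu$ of all $2^k$ unions of $k$ pairwise disjoint nonempty sets, called its \emph{blocks}. The empty union is included.
\end{definition}

Given a cube $\Cu$ and a family $\F$, we call the members of $\A:=\F\setminus\Cu$ \emph{added} and those of $\R:=\Cu\setminus\F$ \emph{removed}. Either collection may be empty. Suppose that an element $v$ of a block is omitted by $a_v$ added sets and contained in $b_v$ removed sets. Then
\begin{equation}\label{degree}
|\F_v|-\frac{|\F|}2=\frac{|\A|+|\R|}2-a_v-b_v.
\end{equation}

\begin{thrm}\label{stability}
Assume Frankl's conjecture. Let $m$ be sufficiently large, let $0\leq e\leq m^{1/10}$, and let $\F$ be a UC family with $m$ sets and maximum degree at most $m/2+e$. Then there is a cube $\Cu$ with $|\F\,\triangle\,\Cu|\leq6e$. Moreover, every added set contains all but at most $\log(e+1)+O(\log\log m)$ blocks, and every removed set consists of at most $\log(e+1)+O(1)$ blocks.
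\end{thrm}
\begin{proof}
Put $h:=\log m$, $\delta:=(e+1)/m$, $\varepsilon:=\sqrt{\delta h}$ and $\tau:=m^{-2/5}$. Then $\delta h^2=o(\varepsilon)$ and $h^2\varepsilon=o(\tau)$. Call an element \emph{light} or \emph{heavy} according as the first or the second alternative of Lemma~\ref{dichotomy} holds for it. We abbreviate $\mu_0^i(\F_j)$ to $\mu_0^i(j)$, and likewise for $\mu_1^i$.

\medskip\noindent
\emph{Step 1: if $i$ is heavy, then $\mu_0^i(j)\leq1/2+O(\delta h)$ for every $j$.}
This is clear for light $j$. Let $j$ be heavy, and suppose that $x:=\mu_0^i(j)-1/2>0$. The coupling of Lemma~\ref{dichotomy} gives $\mu_0^i(j)\leq\mu_1^i(j)+O(\varepsilon)$, so $x=O(\varepsilon)$. To improve this, split $\F$ into four UC families according to the trace on $\{i,j\}$. The two in which exactly one of $i,j$ is present each have relative size $1/4+x/2+O(\delta h)$. The other two each have relative size $1/4-x/2+O(\delta h)$.

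Mix the four parts in proportion to their sizes, which preserves the frequencies of $\F$. The family $\mathbf A_1\uplus\cdots\uplus\mathbf A_t$ lies in the part whose trace is the union of the $t$ sampled traces. Let $q_t$ be the probability that this union has exactly one element. Then $q_1=1/2+o(1)$, $q_2=3/8+o(1)$, and $q_t\leq1/4+o(1)$ for all $t\geq3$. So the gap is at least
\[
\left(\tfrac18-o(1)\right)\log\frac{1+2x}{1-2x}-O(\delta h),
\]
and Proposition~\ref{gap} yields $x=O(\delta h)$.

\medskip\noindent
\emph{Step 2: the blocks.}
By Step 1, Lemma~\ref{dichotomy} applies to $\F\setminus\F_i$ with $O(\delta h)$ in place of $\delta$. Let $Q:=C(e+1)h^2$ for a large absolute constant $C$. The degrees of heavy elements differ by $O((e+1)h)$, so for any heavy $i,j$ one of the following holds:
\begin{enumerate}
\item[(a)] at most $Q$ members of $\F$ contain exactly one of $i,j$;
\item[(b)] both $\mu_0^i(j)$ and $\mu_1^i(j)$ equal $1/2+O(\delta h^2)$.
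\end{enumerate}
In case (b), $(1/2+o(1))m>2Q$ members contain exactly one of $i,j$. Hence (a) is an equivalence relation. Let $\Cu$ be the cube whose blocks are its classes, and let $k$ be their number. We may assume that light elements have degree at most $Q$.

\medskip\noindent
\emph{Step 3: for any choice of one representative from each block, the trace of a uniform member of $\F$ on the representatives is within total variation distance $\tau$ of uniform.}
Take $s:=\min\{k,\lceil h\rceil+1\}$ representatives, and let $\nu$ be the distribution of the trace on them. For one of them, say $i$, let $(X,Y)$ be the coupling of Lemma~\ref{dichotomy}. For any other representative $j$, (b) gives
\[
\Pr(j\in X\triangle Y)=\mu_1^i(j)-\mu_0^i(j)+2\Pr(j\in X\setminus Y)=O(\varepsilon).
\]
Thus flipping the coordinate $i$ changes $\nu$ by $O(s\varepsilon)$ in total variation, and flipping any set of coordinates changes it by $O(s^2\varepsilon)$. The average of all $2^s$ flipped distributions is uniform, so $\nu$ is within $\tau$ of uniform. In particular $m\geq(1-\tau)2^s$, which forces $s=k$. This proves the claim, together with
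\begin{equation}\label{size}
m\geq(1-\tau)2^k.
\end{equation}

We also have $k\geq h/3$. Otherwise at least $m(2^{-k}-\tau)\geq m^{2/3}/2$ members would contain no representative. They form a UC family in which every element has degree at most $Q\leq m^{1/10+o(1)}$, contrary to Frankl's conjecture.

\medskip\noindent
\emph{Step 4: every added set contains all but at most $\ell:=\lfloor\log Q\rfloor+1$ blocks.}
Let $X$ be added, and choose the representatives outside $X$ wherever possible. Since $X\notin\Cu$, it contains an element $j$ that is either light, or heavy with a representative $v\notin X$. Let $\mathcal X$ consist of the members of $\F$ that contain $j$ and, in the second case, omit $v$. Then $|\mathcal X|\leq Q$.

If the claim fails for $X$, there is a set $T$ of $\ell$ representatives, all outside $X$ and different from $v$. We have $2^{-\ell-1}>\tau$. By Step 3, for every $S\subseteq T$ there is $Y\in\F$ with $Y\cap T=S$ which, in the second case, omits $v$. The sets $X\cup Y$ then give $2^\ell>Q$ distinct members of $\mathcal X$, a contradiction.

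\medskip\noindent
\emph{Step 5: counting.}
Since $k\geq h/3$, we have $\ell\leq0.31k$. Steps 3 and 4 and Hoeffding's inequality give
\[
|\A|/m\leq\tau+\exp\bigl(-2k(1/2-\ell/k)^2\bigr)=o(1).
\]
As $m-|\A|\leq2^k$, it follows from~\eqref{size} that $k=h+o(1)$. Hence $\ell\leq0.11k$, and the same estimate now gives $|\A|\leq2\tau m$. Therefore $|\R|=2^k-m+|\A|=O(m^{3/5})$.

The removed sets are simply rooted in the sense of~\cite{BBE}. Indeed, let $Y\in\R$ consist of $y\geq1$ blocks. The union of the members of $\F\cap\Cu$ inside $Y$ misses some block $V\subseteq Y$, and so all $2^{y-1}$ members of $\Cu$ between $V$ and $Y$ are removed. Thus $y\leq\log|\R|+1$, and $Y$ has at least $y-1$ lower neighbours in $\R$ when $\Cu$ is viewed as a hypercube. Any $t$ vertices of a hypercube span at most $\frac t2\log t$ edges~\cite{Hart}. So if $\R\neq\emptyset$, its members consist on average of at most $1+\frac12\log|\R|\leq0.31k$ blocks.

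Averaging~\eqref{degree} over a set of representatives, we obtain
\[
e\geq\frac{|\A|+|\R|}2-0.11|\A|-0.31|\R|\geq\frac{|\A|+|\R|}6.
\]
The remaining assertions follow from Step 4 and from $y\leq\log|\R|+1$.
\end{proof}

We now specialize to $m_r:=2^{7r}+16r$. The following construction shows how additional elements can be used: they allow an added set to contain only part of a block.

\begin{prop}\label{construction}
For every $r\geq1$ there is a UC family on $8r$ elements with $m_r$ sets and maximum degree $2^{7r-1}+16r-4$.
\end{prop}
\begin{proof}
Let $U$ consist of $r$ disjoint copies of $[8]$. Divide each copy into the blocks $\{1\},\ldots,\{6\},\{7,8\}$, and let $\Cu$ be the resulting cube. For each copy, add to $\Cu$ the 16 sets $U\setminus T$ with $T$ listed in Table~\ref{table}.

We check that the complements are closed under intersection. Two listed sets from the same row and copy meet in another such set, and any other two are disjoint. A listed set meets a union of blocks either in a listed set or in a union of singleton blocks. Hence the family is UC. The degrees follow from the table.
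\end{proof}

\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|l|}
\hline
Sets $T$ & Occurrences\\\hline\hline
$7,\ 17,\ 27,\ 37,\ 127,\ 137,\ 237,\ 1237$ & $1,2,3$ four times each; $7$ eight times\\\hline
$8,\ 48,\ 58,\ 68,\ 458,\ 468,\ 568,\ 4568$ & $4,5,6$ four times each; $8$ eight times\\\hline
\end{tabular}
\caption{Complements of the added sets for one copy of $[8]$.}
\label{table}
\end{center}
\end{table}

Under Frankl's conjecture this family is extremal, and nearly all of its elements are needed. The proof adapts the weighting that Frankl~\cite{Frankl} used for hereditary families of given minimum degree.

\begin{thrm}\label{exact}
Assume Frankl's conjecture. For all large $r$ we have $\varphi(m_r)=2^{7r-1}+16r-4$, and every extremal family with $m_r$ sets has at least $8r-O(\log^2r)$ elements.
\end{thrm}
\begin{proof}
Let $s\in\{4,5\}$, and let $\F$ be a UC family with $m_r$ sets and maximum degree at most $2^{7r-1}+16r-s$. Apply Theorem~\ref{stability} with $e=8r-s$. Since $|\A|+|\R|\leq48r$, the cube has $7r$ blocks and $|\A|=16r+|\R|$. By~\eqref{degree}, every element $v$ of a block satisfies
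\begin{equation}\label{omit}
a_v+b_v\geq|\R|+s.
\end{equation}
Sum this over one element from each block. Every added or removed set contributes $O(\log r)$ to the left side, so $|\R|=O(\log r)$.

Call a block \emph{good} if it lies in no removed set. All but $O(\log^2r)$ blocks are good. A good block is itself a member of $\F$, and by~\eqref{omit} each of its elements is omitted by at least $s$ added sets.

We say that $X$ \emph{avoids} a block $V$ if $X\cap V=\emptyset$, and that it \emph{cuts} $V$ if $\emptyset\neq X\cap V\neq V$. If $X$ is added and $W$ is good, we may \emph{fill} $W$ to obtain $X\cup W\in\F$. This set is again added provided that $X$ avoids $W$ or cuts some other block.

Each added set distributes a weight of 1 equally among the good blocks that it avoids. If there are none, it distributes this weight equally among the good blocks that it cuts, if any. The total weight is at most $16r+O(\log r)$. Consider a good block $V$ that is avoided by $d$ added sets.

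\begin{itemize}
\item \emph{The sets avoiding $V$ give it weight at least $1$, $7/3$, $8/3$ when $d\geq1$, $4$, $5$, respectively.} Take one of them that avoids the largest number $q$ of good blocks. Filling subsets of its other $q-1$ avoided good blocks produces $2^{q-1}$ added sets, which together give $V$ weight $(2^q-1)/q$. Each further set avoiding $V$ gives it at least $1/q$. The weight is thus at least $1+(d-1)/2$ if $q\leq2$, at least $7/3+(d-4)/3$ if $q=3$, and at least $15/4$ if $q\geq4$.

\item \emph{Each distinct trace on $V$ of an added set cutting $V$ accounts for a further weight of $1$, and if $d<s$ there are at least two such traces.} For the first statement, fill all other good blocks. For the second, note that every element of $V$ must be omitted by some added set that cuts $V$.
\end{itemize}

In particular, every good block receives at least 2. A good singleton block cannot be cut, so it receives at least $7/3$. If $y$ blocks have more than one element, then
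\[
\tfrac73\cdot7r-\tfrac13y-O(\log^2r)\leq16r.
\]
Hence $y\geq r-O(\log^2r)$, and $|U(\F)|\geq7r+y\geq8r-O(\log^2r)$.

By Proposition~\ref{construction}, it remains to exclude $s=5$. In this case call a good block \emph{cheap} if it receives less than $8/3$. If there are $z$ cheap blocks, then $2z+\frac83(7r-z)\leq16r+o(r)$, so $z\geq4r-o(r)$.

By the two observations above, a cheap block $V$ has $d=0$ and exactly two traces of cutting sets. An element of either trace is omitted only by added sets with the other trace. So each trace occurs at least five times, and at least ten added sets cut $V$. None of them cuts two further good blocks $W,W'$. Otherwise we could fill all good blocks except $V,W$, or all except $V,W'$, and the two resulting sets would raise the weight of $V$ to at least 3. It follows that $|\A|\geq10z/2\geq20r-o(r)$, contrary to $|\A|=16r+O(\log r)$.
\end{proof}

We can now combine the two cases.

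\begin{thrm}\label{main}
There is a constant $c>0$ such that, for all large $r$, every extremal UC family with $m_r=2^{7r}+16r$ sets has at least $(1+c)\log m_r$ elements.
\end{thrm}
\begin{proof}
If Frankl's conjecture is false, apply Proposition~\ref{false}. If it is true, Theorem~\ref{exact} shows that any positive $c<1/7$ works.
\end{proof}

Because of this case distinction, the proof gives no explicit value of $c$. If Frankl's conjecture holds, then $1/7$ is the exact threshold, by Proposition~\ref{construction} and Theorem~\ref{exact}.

\begin{cor}
Both forms of Conjecture~\ref{prt} are false.
\end{cor}
\begin{proof}
Let $r$ be large, $n:=7r+1=\lceil\log m_r\rceil$ and $a:=\varphi(m_r)$. Theorem~\ref{main} gives $g(n,m_r)>a$, whereas $g(n',m_r)=a$ for large $n'$. By deleting minimal members we see that $f(n,a)<m_r\leq f(n',a)$. Finally, $n\geq\lceil\log a\rceil+1$, since $a\leq2^{7r}$ by Proposition~\ref{construction}.
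\end{proof}

\begin{cor}
Let $\|m\|$ be the distance from $m$ to the nearest power of two. The following statements are equivalent:
\begin{enumerate}
\item Frankl's conjecture holds.
\item $\varphi(m)\geq m/2+\min\{\|m\|/6,\ m^{1/10}\}$ for all large $m$.
\item $\varphi(m)\geq m/2+m^{1/10}$ for all $m$ outside a set of density zero.
\item $\varphi(2^{7r}+16r)=2^{7r-1}+16r-4$ for all large $r$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement implies the second by Theorem~\ref{stability}, and hence the third. It implies the fourth by Theorem~\ref{exact}. If it fails, then so do the other three, by Proposition~\ref{false}.
\end{proof}

\end{document}
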